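\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\cM{\mathcal M}
\def\cV{\mathcal V}
\def\bR{\mathbb R}
\def\bN{\mathbb N}
\def\bC{\mathbb C}
\def\bH{\mathbb H}
\def\pa{\partial}
\def\ep{\varepsilon}
\def\so{\mathfrak{so}}

\begin{document}

\title{A short construction of the Gelfand-Tsetlin bases\\
for spherical monogenics in dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The purpose of this paper is to give an elementary proof of the theorem of
Bock, G\"urlebeck, L\'avi\v cka and Sou\v cek on the existence and uniqueness
of Gelfand-Tsetlin bases with the Appell property for spherical monogenics in
dimension 3. In suitable linear coordinates, a homogeneous polynomial is
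monogenic exactly when its Taylor coefficients of equal weight are equal.
Each basis element is therefore a multiple of the sum of all normalized
monomials of one degree and one weight, and its properties can be read off
from a single monomial.
\end{abstract}

\section{Introduction}

Our aim is to simplify the construction of orthogonal bases for spherical
monogenics in $\bR^3$, that is, for homogeneous polynomial solutions of the
Dirac equation or of the generalized Cauchy-Riemann equation. The bases in
question play the role of the complex powers $z^k$. Besides being orthogonal,
they have the Appell property: differentiation turns an element of degree $k$
into $k$ times an element of degree $k-1$, or into zero.

Such bases have been approached in several ways. Ca\c c\~ao \cite{cac}
obtained orthogonal systems by differentiating spherical harmonics. Along the
same lines, Bock and G\"urlebeck \cite{BG} found an orthogonal Appell basis
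of quaternion valued polynomials, for which recurrence formulae are given in
\cite{Bock}. A more recent construction from spherical harmonics is
\cite{BHL}. These works depend on identities for Legendre or Jacobi functions.

Bock, G\"urlebeck, L\'avi\v cka and Sou\v cek \cite{BGLS} recognized the
Appell basis as a Gelfand-Tsetlin basis (GT basis) and characterized it. This
is their main result, \cite[Theorem 5]{BGLS}; we use the numbering of the
arXiv version. Following the method of \cite{DSS}, they apply the
Cauchy-Kovalevskaya extension to a Fischer decomposition in the plane. They
then evaluate the extension, transfer the result to quaternions and solve a
recursion for the normalizing constants. For all dimensions, the Appell
property and generating functions are treated by means of Gegenbauer
polynomials in \cite{lavAll} and \cite{CKL}.

The shortest earlier construction known to us is that of L\'avi\v cka
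\cite{lavSL2}. He applies powers of a lowering operator to a highest weight
vector and deduces the Appell property from a commutator identity. That these
polynomials span the space, and that each weight occurs only once, follows
there from the irreducibility of the module of spherical monogenics. This
fact is quoted without proof, as is the structure of irreducible
$\mathfrak{sl}(2,\bC)$-modules.

In this paper we scale the coordinates so that the differential equation only
says that certain Taylor coefficients are equal. A lemma of a few lines then
gives at once an explicit basis, its completeness and the simplicity of the
weights. The Appell property in all three variables reduces to the rule
$(X^a/a!)'=X^{a-1}/(a-1)!$. We need no Fischer decomposition, evaluation of
an extension operator, special functions or structure theory of modules.
Irreducibility is obtained as a consequence, and no result from the
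literature is used in the proofs.

Several of the underlying ideas are older. Lemma~\ref{key} is a coordinate
version, in dimension 3, of Penrose's observation that the derivatives of a
massless field are totally symmetric spinors, see \cite[Section 5.10]{PR}.
The descent in its proof is the uniqueness half of the Cauchy-Kovalevskaya
principle. The operators $E^{\pm}$ below are the usual ladder operators, as in
\cite{lavSL2}, and we derive orthogonality and uniqueness from the weights as
in \cite{BGLS}. Our contribution is to base the whole proof on
Lemma~\ref{key}.

Section 2 fixes the notation, and Section 3 contains the two lemmas that we
need. In Section 4 we recover the spinor valued bases of
\cite[Theorem 4 and Corollary 3]{BGLS}. In Section 5, which is independent of
Section 4, we prove the main theorem (Theorem~\ref{main}). There we also
derive the recurrence which identifies its basis with that of \cite{BG}.
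Higher dimensions are not considered.

\section{Preliminaries}

Let $e_1,e_2,\ldots$ be anticommuting generators of a complex Clifford
algebra, with $e_j^2=-1$, and write $e_{ij}=e_ie_j$. Let $S\simeq\bC^2$ be a
basic spinor representation of $Spin(3)$ realized in this algebra. The space
$\cM_k(\bR^3,S)$ consists of the $S$-valued $k$-homogeneous polynomials
annihilated by the Dirac operator
$$\pa=\underline\pa+e_3\pa_{x_3},\qquad
\underline\pa=e_1\pa_{x_1}+e_2\pa_{x_2}.$$
The Lie algebra $\so(3)$ acts by the operators $L_{12},L_{23},L_{31}$, where
\begin{equation}\label{action}
L_{ij}=\tfrac12e_{ij}+x_j\pa_{x_i}-x_i\pa_{x_j}.
\end{equation}

For the chain $\so(3)\supset\so(2)=\langle e_{12}\rangle$, a \emph{GT basis}
of an irreducible module is a basis of eigenvectors of $H=-iL_{12}$. The
eigenvalues are called \emph{weights}. The operator $H$ is self-adjoint for
every invariant inner product, so vectors of different weights are orthogonal.

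Elements of $\bC^2$ are columns, although we write them as pairs. We put
$s_0=(1,0)$, $s_1=(0,1)$ and $(\alpha,\beta)^*=(-\bar\beta,\bar\alpha)$. The
map $*$ is conjugate linear, and $s_\ep^*=(-1)^\ep s_{1-\ep}$ for $\ep=0,1$.

\section{The coefficient method}

We shall see that a linear substitution turns both the Dirac equation and the
Cauchy-Riemann equation into the system
\begin{equation}\label{system}
\pa_YP_0=\pa_XP_1,\qquad \pa_YP_1=\pa_ZP_0
\end{equation}
for a $\bC^2$-valued polynomial $P=(P_0,P_1)$ in variables $X,Y,Z$. Let
$\cV_k$ be the space of its $k$-homogeneous solutions. By a \emph{monomial}
we mean
$$m_\ep(a,b,c)=\frac{X^aY^bZ^c}{a!\,b!\,c!}\,s_\ep,
\qquad a,b,c\in\bN_0,\quad \ep\in\{0,1\}.$$
Its degree is $a+b+c$, and we call $b+2c+\ep$ its \emph{level}. Let $F^k_j$
be the sum of all monomials of degree $k$ and level $j$:
\begin{equation}\label{defF}
F^k_j=\sum_{\substack{a+b+c=k\\ b+2c+\ep=j}}m_\ep(a,b,c).
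\end{equation}
The sum is empty, and $F^k_j=0$, unless $0\le j\le 2k+1$. For example, the
polynomials $F^1_0,\ldots,F^1_3$ are $(X,0)$, $(Y,X)$, $(Z,Y)$, $(0,Z)$.

\begin{lem}\label{key}
The polynomials $F^k_0,\ldots,F^k_{2k+1}$ form a basis of $\cV_k$.
\end{lem}

\begin{proof}
For $P=\sum\gamma_\ep(a,b,c)\,m_\ep(a,b,c)$ homogeneous of degree $k$, the
system \eqref{system} says that, whenever $a+b+c=k-1$,
$$\gamma_0(a,b+1,c)=\gamma_1(a+1,b,c),\qquad
\gamma_1(a,b+1,c)=\gamma_0(a,b,c+1).$$
Each equation equates two coefficients of the same level, so
$F^k_j\in\cV_k$. Read from left to right, each equation lowers the exponent
of $Y$ by one. Hence every coefficient of a solution equals a coefficient of
the same level with $b=0$. For each $j=0,\ldots,2k+1$ there is exactly one of
these, because $j=2c+\ep$ determines $c$ and $\ep$. So the coefficients of a
solution depend only on the level, that is, the solution is a unique linear
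combination of the $F^k_j$.
\end{proof}

In both applications, the action of $\so(3)$ will be given by the operators
\begin{align*}
HP&=(X\pa_X-Z\pa_Z)P+\tfrac12(P_0,-P_1),\\
E^-P&=(Y\pa_X+2Z\pa_Y)P+(0,P_0),\\
E^+P&=(Y\pa_Z+2X\pa_Y)P+(P_1,0).
\end{align*}

\begin{lem}\label{rules}
For $k\in\bN_0$ and $j=0,\ldots,2k+1$, the following statements hold.

\smallskip\noindent
(a) $\pa_XF^k_j=F^{k-1}_j$, \ $\pa_YF^k_j=F^{k-1}_{j-1}$ \ and \
$\pa_ZF^k_j=F^{k-1}_{j-2}$.

\smallskip\noindent
(b) $HF^k_j=(k+\frac12-j)F^k_j$.

\smallskip\noindent
(c) The space $\cV_k$ is invariant and irreducible under $H,E^+,E^-$.
\end{lem}

\begin{proof}
(a) The operator $\pa_Y$ kills the terms of \eqref{defF} with $b=0$. It maps
the others bijectively onto the monomials of degree $k-1$ and level $j-1$.
The same argument applies to $\pa_X$ and $\pa_Z$, which lower the level by
$0$ and $2$.

(b) The operator $H$ multiplies each term of \eqref{defF} by
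$a-c+\frac12-\ep=k+\frac12-j$.

(c) The three summands of $E^-$ raise the level by one. Applied to $F^k_j$,
they produce a given monomial $m_\ep(a,b,c)$ of degree $k$ and level $j+1$
with the coefficients $b$, $2c$ and $\ep$. Likewise, the summands of $E^+$
produce a monomial of level $j-1$ with the coefficients $b$, $2a$ and
$1-\ep$. Adding up, we get
$$E^-F^k_j=(j+1)F^k_{j+1},\qquad E^+F^k_j=(2k+2-j)F^k_{j-1}.$$
Thus $\cV_k$ is invariant. A non-zero invariant subspace contains an
eigenvector of $H$, hence some $F^k_j$ by (b) and Lemma~\ref{key}, hence all
of them.
\end{proof}

\section{The spinor valued bases in dimension 3}

\paragraph{A basis of the spinor space}
The elements $e_{12}$ and $e_{31}$ anticommute and have square $-1$. So, for
either sign $\sigma=\pm1$, the space $S$ has a basis $v^+,v^-$ with
$$e_{12}v^{\pm}=\pm iv^{\pm},\qquad e_{31}v^+=-\sigma v^-,\qquad
e_{31}v^-=\sigma v^+.$$
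We identify $v^+,v^-$ with $s_0,s_1$. The realizations $S^+_4$ and $S^-_4$ in
\cite{BGLS} have the bases $(I,e_1e_3I)$ and $(e_3I,e_1I)$, where
$I=\frac14(1-ie_{12})(1-ie_{34})$. They correspond to $\sigma=1$ and
$\sigma=-1$. Any other choice of the eigenvectors $v^\pm$ merely rescales the
polynomials \eqref{ck} below.

\paragraph{The GT bases}
Put $z=x_1+ix_2$ and
\begin{equation}\label{subS}
(X,Y,Z)=(\bar z,\;2\sigma x_3,\;-z),\qquad
f^k_j=(-1)^{\lfloor j/2\rfloor}F^k_j.
\end{equation}

\begin{thm}[{\cite[Theorem 4 and Corollary 3]{BGLS}}]\label{spinor}
The $\so(3)$-module $\cM_k(\bR^3,S)$ is irreducible. The polynomials
$f^k_0,\ldots,f^k_{2k+1}$ form a GT basis of it, and $f^k_j$ has the weight
$k+\frac12-j$. They have the following properties.

\smallskip\noindent
(a) For $l=0,\ldots,k$ and $\ep=0,1$,
\begin{equation}\label{ck}
f^k_{2l+\ep}=e^{x_3e_3\underline\pa}
\Bigl(\frac{z^l\bar z^{k-l}}{l!\,(k-l)!}\,s_\ep\Bigr).
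\end{equation}
Explicitly, $f^k_{2l}=(p^k_l,-\sigma q^k_l)$ and
$f^k_{2l+1}=(\sigma q^k_{l+1},p^k_l)$, where
\begin{align*}
p^k_l&=\sum_n(-1)^n\frac{(2x_3)^{2n}\,z^{l-n}\,\bar z^{k-l-n}}
{(2n)!\,(l-n)!\,(k-l-n)!},\\
q^k_l&=\sum_n(-1)^n\frac{(2x_3)^{2n+1}\,z^{l-1-n}\,\bar z^{k-l-n}}
{(2n+1)!\,(l-1-n)!\,(k-l-n)!},
\end{align*}
and $n$ runs over the integers for which all exponents are non-negative.

\smallskip\noindent
(b) With the convention that $f^k_j=0$ unless $0\le j\le2k+1$,
$$\pa_{x_3}f^k_j=2\sigma(-1)^{j-1}f^{k-1}_{j-1},\qquad
\pa_zf^k_j=f^{k-1}_{j-2},\qquad \pa_{\bar z}f^k_j=f^{k-1}_j.$$

\noindent
(c) $(f^k_j)^*=(-1)^jf^k_{2k+1-j}$.
\end{thm}

\begin{proof}
The equation $\pa P=0$ is equivalent to $\pa_{x_3}P=e_3\underline\pa P$, and
$$e_3\underline\pa P=e_{31}(\pa_{x_1}-e_{12}\pa_{x_2})P
=2\sigma(\pa_{\bar z}P_1,\,-\pa_zP_0).$$
Since $\pa_{\bar z}=\pa_X$, $\pa_{x_3}=2\sigma\pa_Y$ and $\pa_z=-\pa_Z$, this
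is the system \eqref{system}. The same substitution in \eqref{action}, with
$e_{23}=e_{31}e_{12}$, shows that $-iL_{12}$ is the operator $H$ of Section 3
and that $iL_{23}\pm L_{31}=\sigma E^{\pm}$. Lemmas~\ref{key} and \ref{rules}
now give everything except (a) and (c).

Formula \eqref{ck} is Taylor's formula in $x_3$ for a solution of
$\pa_{x_3}P=e_3\underline\pa P$. The explicit expressions are \eqref{defF},
with the terms $b=2n$ and $b=2n+1$ listed separately. Finally, $\bar X=-Z$
and $\bar Y=Y$, so $*$ sends a term $m_\ep(a,b,c)$ of $F^k_j$ to
$(-1)^{a+c+\ep}m_{1-\ep}(c,b,a)$. Hence
$(F^k_j)^*=(-1)^{k+j}F^k_{2k+1-j}$. This is (c), because
$\lfloor j/2\rfloor+\lfloor(2k+1-j)/2\rfloor=k$.
\end{proof}

\section{Quaternion valued spherical monogenics}

\paragraph{The quaternionic setting}
For $s\in\bC^2$, let $q(s)$ be the matrix with the columns $s$ and $s^*$.
These matrices form the algebra $\bH$ of quaternions, with the units
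$$i_1=\begin{pmatrix}0&i\\ i&0\end{pmatrix},\qquad
i_2=\begin{pmatrix}0&-1\\ 1&0\end{pmatrix},\qquad
i_3=\begin{pmatrix}i&0\\ 0&-i\end{pmatrix}.$$
A quaternion $Q$ is determined by its first column, and its conjugate
$\overline Q$ is the adjoint matrix. In the variables $(y_0,y_1,y_2)\in\bR^3$,
the Cauchy-Riemann operator is
$$D=\pa_{y_0}+i_1\pa_{y_1}+i_2\pa_{y_2}.$$
We write $\cM_k(\bR^3,\bH)$ and $\tilde\cM_k(\bR^3,S)$ for the spaces of
$k$-homogeneous polynomials in its kernel with values in $\bH$ and in
$S=\bC^2$, respectively. As $Dq(h)=q(Dh)$, taking the first column is a
bijection of the former space onto the latter. The former is a right
$\bH$-linear Hilbert space with the inner product
$(Q,R)_{\bH}=\int_{S^2}\overline QR$. On the latter, $\so(3)$ acts by
\begin{gather*}
L_{23}=\tfrac12i_1+y_0\pa_{y_1}-y_1\pa_{y_0},\qquad
L_{31}=\tfrac12i_2+y_0\pa_{y_2}-y_2\pa_{y_0},\\
L_{12}=\tfrac12i_3+y_2\pa_{y_1}-y_1\pa_{y_2}.
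\end{gather*}
This is \eqref{action} with $(e_{23},e_{31},e_{12})=(i_1,i_2,i_3)$ and
$x=(-y_2,y_1,y_0)$, as in \cite{BGLS}. We put $H=-iL_{12}$ and $u=y_1+iy_2$.

\begin{thm}[{\cite[Theorem 5]{BGLS}}]\label{main}
There are orthogonal bases $\{g^k_0,\ldots,g^k_k\}$ of the spaces
$\cM_k(\bR^3,\bH)$, $k\in\bN_0$, with the following properties.

\smallskip\noindent
(i) If $h^k_j$ and $h^k_{2k+1-j}$ denote the first and the second column of
$g^k_j$, then
\begin{equation}\label{weight}
Hh^k_j=(k+\tfrac12-j)\,h^k_j,\qquad j=0,\ldots,2k+1.
\end{equation}

\noindent
(ii) $\pa_{y_0}g^k_j=k\,g^{k-1}_{j-1}$ for $j=1,\ldots,k$, and
$\pa_{y_0}g^k_0=0$.

\smallskip\noindent
(iii) $g^k_0=(y_1-i_3y_2)^k$.

\smallskip\noindent
These properties determine the polynomials $g^k_j\in\cM_k(\bR^3,\bH)$
uniquely. The columns $h^k_0,\ldots,h^k_{2k+1}$ form a GT basis of the
irreducible $\so(3)$-module $\tilde\cM_k(\bR^3,S)$. They satisfy
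\begin{gather}
\pa_{y_0}h^k_j=
\begin{cases}k\,h^{k-1}_{j-1},& j=1,\ldots,2k,\\ 0,& j=0,\ 2k+1,\end{cases}
\label{appell}\\
h^k_0=(\bar u^k,0),\qquad h^k_{2k+1}=(0,u^k),\label{ends}
\end{gather}
and they are the only family $h^k_j\in\tilde\cM_k(\bR^3,S)$ satisfying
\eqref{weight}, \eqref{appell} and \eqref{ends}.
\end{thm}

\begin{proof}
(a) \emph{Coordinates.} Put
\begin{equation}\label{subH}
(X,Y,Z)=(\bar u,\;-2iy_0,\;u).
\end{equation}
Then $\pa_{y_0}=-2i\pa_Y$, $\pa_{y_1}+i\pa_{y_2}=2\pa_X$ and
$\pa_{y_1}-i\pa_{y_2}=2\pa_Z$. Hence
$$D=2i\begin{pmatrix}-\pa_Y&\pa_X\\ \pa_Z&-\pa_Y\end{pmatrix},\qquad
L_{23}\mp iL_{31}=iE^{\pm},$$
and $H$ is the operator so named in Section 3. Thus
$\tilde\cM_k(\bR^3,S)=\cV_k$. By Lemmas~\ref{key} and \ref{rules}, this module
is irreducible and the $F^k_j$ form a GT basis of it. Since $\bar X=Z$ and
$\bar Y=-Y$, the map $*$ sends $m_\ep(a,b,c)$ to
$(-1)^{b+\ep}m_{1-\ep}(c,b,a)$. Therefore
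\begin{equation}\label{star}
(F^k_j)^*=(-1)^jF^k_{2k+1-j}.
\end{equation}

\noindent
(b) \emph{Construction.} For $j=0,\ldots,k$, define
\begin{equation}\label{defg}
h^k_j=k!\,(i/2)^jF^k_j,\qquad h^k_{2k+1-j}=(h^k_j)^*,\qquad g^k_j=q(h^k_j).
\end{equation}
By \eqref{star}, $h^k_j$ is a non-zero multiple of $F^k_j$ for all
$j=0,\ldots,2k+1$. So these polynomials form a GT basis and satisfy
\eqref{weight}. From $k!\,F^k_0=(X^k,0)$ we get \eqref{ends} and (iii). The
relation $\pa_{y_0}F^k_j=-2iF^{k-1}_{j-1}$ of Lemma~\ref{rules}(a) gives
\eqref{appell} for $j\le k$, and hence (ii). The second column of (ii) is
\eqref{appell} for $j>k$.

\medskip\noindent
(c) \emph{The $g^k_j$ form an orthogonal basis.} The first column of
$\sum_{j=0}^k g^k_j\,q(\alpha_j,\beta_j)$ is
$\sum_{j=0}^k(\alpha_jh^k_j+\beta_jh^k_{2k+1-j})$. Each element of
$\tilde\cM_k(\bR^3,S)$ has exactly one such expression, so the $g^k_j$ form a
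basis over $\bH$. The entries of the matrix $(g^k_j,g^k_l)_{\bH}$ are the
$L_2(S^2,\bC^2)$-inner products of a column of $g^k_j$ with a column of
$g^k_l$. For $j\ne l$, these columns have different weights. They are
orthogonal because $H=\operatorname{diag}(\frac12,-\frac12)+i\pa_\varphi$,
with $\varphi=\arg u$, is symmetric for this inner product.

\medskip\noindent
(d) \emph{Uniqueness.} Each weight occurs once in $\cV_k$. So any other
family satisfying \eqref{weight} has the form $\lambda^k_jh^k_j$ with
$\lambda^k_j\in\bC$. Condition \eqref{ends} forces
$\lambda^k_0=\lambda^k_{2k+1}=1$, and \eqref{appell} forces
$\lambda^k_j=\lambda^{k-1}_{j-1}$ for $j=1,\ldots,2k$. By induction on $k$,
all $\lambda^k_j$ equal $1$. The same argument, restricted to $j\le k$, shows
that (i), (ii) and (iii) determine the first columns of the $g^k_j$, and thus
the $g^k_j$ themselves.
\end{proof}

\begin{rem}
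By the multinomial theorem,
$$k!\sum_jt^jF^k_j=(X+tY+t^2Z)^k\,(1,t).$$
Under \eqref{subS} or \eqref{subH}, the scalar factor is, up to
normalization, the Schwinger-Herglotz generating function of the solid
harmonics \cite{Sch,CH}. Replacing $t$ by $it/2$ and comparing first columns,
we see that $g^k_j$ is the coefficient of $t^j$ in
$$\Bigl(1+\frac t2\,i_1\Bigr)
\Bigl((y_1-i_3y_2)+ty_0-\frac{t^2}4(y_1+i_3y_2)\Bigr)^k,\qquad t\in\bR.$$
\end{rem}

\paragraph{Identification with the Bock-G\"urlebeck basis}
Let $y=y_0+i_1y_1+i_2y_2$. The polynomials $A^l_k$ of \cite{BG,Bock}, in the
form given in \cite[Theorem 6]{BGLS}, are defined by
$A^l_l=(y_1-i_3y_2)^l$ and, for $k\ge l$, by
\begin{equation}\label{recA}
A^l_{k+1}=\frac{(k+1)\bigl[\bigl((2k+3)y+(2k+1)\bar y\bigr)A^l_k
-2k\,y\bar y\,A^l_{k-1}\bigr]}{2(k-l+1)(k+l+2)},
\end{equation}
where $A^l_{l-1}=0$. One more comparison of coefficients identifies them,
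without any use of their known properties.

\begin{cor}[\cite{BGLS}]
For $0\le j\le k$, we have $g^k_j=A^{k-j}_k$.
\end{cor}

\begin{proof}
Put $MP=(ZP_1,XP_0)$. We claim that
\begin{equation}\label{recF}
(j+1)(2k+2-j)F^{k+1}_{j+1}
=2\bigl((k+1)Y+M\bigr)F^k_j+(4XZ-Y^2)F^{k-1}_{j-1}.
\end{equation}
Both sides contain only monomials $m_\ep(a,b,c)$ of degree $k+1$ and level
$j+1$. The equality of their coefficients reads
\begin{multline*}
(b+2c+\ep)(b+2a+1-\ep)\\
=2(a+b+c)b+2(1-\ep)c+2\ep a+4ac-b(b-1),
\end{multline*}
and this holds because $\ep(1-\ep)=0$.

In the coordinates \eqref{subH}, we have $y=i(Y/2+M)$ and
$\bar y=i(Y/2-M)$, so
$$(2k+3)y+(2k+1)\bar y=2i\bigl((k+1)Y+M\bigr),\qquad 4y\bar y=4XZ-Y^2.$$
Multiply \eqref{recF} by $2(k+1)!\,(i/2)^{j+1}$ and use \eqref{defg}. With
$l=k-j$, the result is the first column of \eqref{recA} for the polynomials
$g^k_{k-l}$ in place of $A^l_k$. The initial values agree by
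Theorem~\ref{main}(iii).
\end{proof}

\end{document}
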